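\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\S{\mathbb{S}}
\def\Md{\mathbb{M}^d}
\def\PR{\mathbb{P}^d(\mathbb{R})}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bC{\mathbf{C}}
\def\bD{\mathbf{D}}
\def\bF{\mathbf{F}}
\def\bH{\mathbf{H}}
\def\bK{\mathbf{K}}
\def\ba{\mathbf{a}}
\def\bff{\mathbf{f}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\0{\mathbf{0}}
\def\rE{\mathrm{E}}

\begin{document}

\title{Short Proofs for Isotropic Covariance Matrix Functions\\ on Compact Two-Point Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given for the two principal theorems of Lu and Ma on isotropic covariance matrix functions. The first describes the matrix functions that are covariances on every compact two-point homogeneous space. It is derived from one identity for random signs and the weak law of large numbers, without orthogonal polynomials. The second carries a compactly supported covariance matrix function from $\R^d$ to the sphere and the real projective space of the same odd dimension. It is derived from a count of frequencies and Rolle's theorem, without recurrence relations, asymptotics, or a convergence argument for the spectral series.
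\end{abstract}

\section{Introduction}

The compact two-point homogeneous spaces $\Md$ of dimension $d$ are the spheres $\S^d$, the projective spaces over the reals, the complex numbers and the quaternions, and the Cayley plane \cite{Wang1952}. We scale the geodesic distance $\rho$ so that each space has diameter $\pi$. For unit vectors $\x,\y\in\R^{d+1}$, this means that $\cos\rho=\x'\y$ on $\S^d$, and that $\cos(\rho/2)=|\x'\y|$ on the real projective space $\PR=\S^d/\{\pm1\}$. In each of the projective spaces, a point $\x$ is represented by a Hermitian idempotent matrix $\Pi_{\x}$ of trace one, and
\begin{equation}\label{projector}
\cos^2\frac{\rho(\x,\y)}{2}=\operatorname{Re}\operatorname{tr}(\Pi_{\x}\Pi_{\y}),
\end{equation}
the Euclidean inner product of the two matrices; see \cite[Section 2]{CKM2016}, where the distance is $\rho/2$.

Throughout, $\bC(\vartheta)$ is a real symmetric $m\times m$ matrix function with continuous entries. We write $\bA\succeq\0$ if $\bA$ is symmetric and positive semidefinite, a property called positive definiteness in \cite{LuMa2020}. The kernel $\bC(\rho(\x,\y))$ is the covariance matrix function of an $m$-variate Gaussian or elliptically contoured random field if and only if
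\begin{equation}\label{pd}
\sum_{i,j=1}^r\ba_i'\,\bC(\rho(\x_i,\x_j))\,\ba_j\ge0
\end{equation}
for all finite choices of points $\x_i$ and vectors $\ba_i\in\R^m$. Indeed, the sum is a variance, and conversely Kolmogorov's theorem provides a Gaussian field. We then say that $\bC$ is a \emph{covariance on} the space. The same term is used in $\R^d$, with $\rho(\x,\y)=\|\x-\y\|$.

In a fixed dimension, these covariances are described by series of Jacobi polynomials \cite{Schoenberg1942}, \cite{Gangolli1967}, \cite{MaMalyarenko2020}. Starting from this description, Lu and Ma \cite{LuMa2020} obtained two principal results. Their Theorem 3 characterizes the covariances common to all $\Md$. Their Theorem 4 transfers compactly supported covariances from $\R^d$ to $\S^d$ and $\PR$ when $d$ is odd. We prove both at full strength, using no result of \cite{LuMa2020}.

Section 2 states the first theorem and Section 3 the second, each with an account of earlier proofs and of the ideas borrowed here. The two proofs, which are independent of each other, are in Section 4.

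\section{Covariance matrix functions common to all dimensions}

The equivalence of (i)--(iv) below is Theorem 3 of \cite{LuMa2020}. Statement (v) records how little of (i) the proof needs.

\begin{theorem}\label{thm1}
For a continuous symmetric $m\times m$ matrix function $\bC$ on $[0,\pi]$, the following are equivalent, where in \textup{(ii)--(iv)} the coefficients satisfy $\bB_n\succeq\0$ and $\sum_{n=0}^\infty2^n\bB_n$ converges:
\begin{itemize}
\item[\textup{(i)}] $\bC$ is a covariance on every $\Md$;
\item[\textup{(ii)}] $\bC(\vartheta)=\sum_{n=0}^\infty\bB_n(1+\cos\vartheta)^n$ for $\vartheta\in[0,\pi]$;
\item[\textup{(iii)}] $\bC\left(\frac\pi2-\arcsin u\right)=\sum_{n=0}^\infty\bB_n(1+u)^n$ for $u\in[-1,1]$;
\item[\textup{(iv)}] $\bC(\pi-2\arcsin u)=\sum_{n=0}^\infty2^n\bB_nu^{2n}$ for $u\in[0,1]$;
\item[\textup{(v)}] $\bC$ is a covariance on $\PR$ for infinitely many $d$.
\end{itemize}
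\end{theorem}

The prototype is Schoenberg's theorem for spheres of all dimensions \cite{Schoenberg1942}, which Guella and Menegatto \cite{GuellaMenegatto2018} extended to the other families in the scalar case. The proof in \cite{LuMa2020} expands $\bC$ in Jacobi polynomials in each dimension and passes to the limit. This requires an integral representation of the polynomials and an estimate that is uniform in the degree. One could instead reduce the scalar case to Schoenberg's theorem, but that only moves the work. Besides the original limit argument, that theorem has a proof by extreme points \cite{ChristensenRessel1978} and a recent discrete proof by Damase and Pascoe \cite[Section 4]{DamasePascoe2026}, which uses estimates for Krawtchouk polynomials.

Our proof is closest to the last one, in that it tests (\ref{pd}) only on a discrete cube. It needs no estimate for any family of polynomials. The exact identity (\ref{key}) shows that the Bernstein polynomials of $\bC(2\arccos|u|)$ already have the form (iv), and the law of large numbers does the rest. The ingredients are familiar: the Fourier expansion of a product measure on the cube \cite{ODonnell2014}, and Bernstein's proof of the Weierstrass theorem. Khoshnevisan \cite{Khoshnevisan2005} used the law of large numbers for Schoenberg's companion theorem on radial functions. With the evenness of the function dropped, our argument proves Schoenberg's theorem for spheres as well.

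\section{Covariance matrix functions inherited from the Euclidean space}

The next result is Theorem 4 of \cite{LuMa2020}.

\begin{theorem}\label{thm2}
Let $d$ be odd, and let $\bC$ be a continuous symmetric $m\times m$ matrix function on $[0,\infty)$ that vanishes on $[\pi,\infty)$. If $\bC$ is a covariance on $\R^d$, then it is a covariance on $\S^d$ and on $\PR$.
\end{theorem}

For $m=1$ and spheres, the case $d\le3$ is in Gneiting \cite{Gneiting2013}, and the general odd dimension is due to Nie and Ma \cite{NieMa2019}. Feng and Ge \cite{FengGe2022}, who question one step of \cite{NieMa2019}, gave another proof by a doubling formula, estimates in three asymptotic regimes, and mollification. Further matrix-valued results are in \cite{EmeryEtAl}, and Lu \cite{Lu2025} obtained strict positive definiteness for odd $d\ge3$. The statement for spheres fails in every even dimension \cite{Ge2026}, \cite{HuangZhang2026}. Our detailed comparisons are with the proofs in \cite{LuMa2020} and \cite{FengGe2022}; we have not examined those in \cite{DamasePascoe2026}, \cite{EmeryEtAl}, \cite{GuellaMenegatto2018}, \cite{Lu2025} and \cite{NieMa2019}.

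Let $R_n$ be the Gegenbauer polynomial of degree $n$ for $\S^d$, normalized by $R_n(1)=1$. Thus $R_n$ has the parity of $n$, and
\begin{equation}\label{orth}
\int_0^\pi R_n(\cos\vartheta)\,q(\cos\vartheta)\sin^{d-1}\vartheta\,d\vartheta=0
\end{equation}
for every polynomial $q$ of degree less than $n$. Let
\begin{equation}\label{Omega}
\Omega_d(t)=\sum_{l=0}^\infty\frac{(-t^2/4)^l}{l!\,(d/2)_l},\qquad (a)_l=a(a+1)\cdots(a+l-1),
\end{equation}
so that $\Omega_1(t)=\cos t$. We use two classical facts, in which $|\S^{d-1}|$ is the surface area and $|\S^0|=2$.

\begin{itemize}
\item[(A)] A continuous integrable positive definite function on $\R^d$ has a nonnegative Fourier transform \cite[Chapter 6]{Wendland2005}. For a radial function $g(\|\x\|)$, the transform at a frequency of length $\xi$ is $|\S^{d-1}|\int_0^\infty g(\vartheta)\Omega_d(\xi\vartheta)\vartheta^{d-1}d\vartheta$ \cite[Chapter IV]{SteinWeiss1971}.

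\item[(B)] With $\sigma$ the surface measure, $L^2(\S^d,\sigma)$ has an orthonormal basis of real spherical harmonics. For a harmonic $Y$ of degree $n$ and a continuous $g$, the Funk--Hecke formula reads
\[
\int_{\S^d}g(\rho(\x,\y))Y(\y)\,d\sigma(\y)=|\S^{d-1}|\,Y(\x)\int_0^\pi g(\vartheta)R_n(\cos\vartheta)\sin^{d-1}\vartheta\,d\vartheta
\]
\cite[Chapters 1 and 2]{DaiXu2013}. For $d=1$ these are the usual facts about Fourier series.
\end{itemize}

Theorem \ref{thm2} follows from two lemmas, both proved in Section 4.

\begin{lemma}\label{lem1}
Let $d$ be odd, let $g$ be a real continuous function on $[0,\pi]$, and let $n\ge0$ be an integer. Then, for some $\xi\in[n,n+d-1]$,
\begin{equation}\label{mvt}
\int_0^\pi g(\vartheta)R_n(\cos\vartheta)\sin^{d-1}\vartheta\,d\vartheta=\int_0^\pi g(\vartheta)\,\Omega_d(\xi\vartheta)\,\vartheta^{d-1}d\vartheta.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem2}
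A continuous symmetric matrix function $\bC$ on $[0,\pi]$ is a covariance on $\S^d$ if
\[
\bH_n=\int_0^\pi\bC(\vartheta)R_n(\cos\vartheta)\sin^{d-1}\vartheta\,d\vartheta\succeq\0\qquad\text{for all }n\ge0.
\]
\end{lemma}

Identity (\ref{mvt}) is the spherical case of Theorem 5(i) of \cite{LuMa2020}, and the idea of applying a mean value theorem to the cosine transform, as a function of the squared frequency, comes from that paper. There the identity is reached through two contiguous relations for Jacobi polynomials, an induction on the first parameter that builds a divided difference, and an induction on the second parameter. All of this is replaced here by one observation: for $d=2k+1$, the function $R_n(\cos\vartheta)\sin^{2k}\vartheta$ has at most $k+1$ frequencies and a zero of order $2k$ at the origin. Its coefficients never have to be computed. Ge \cite{Ge2026} reads off similar moment relations from the order of a zero, for $n=2$ and even $d$.

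Lemma \ref{lem2} is a standard form of Schoenberg's criterion with no summability hypothesis; compare \cite[Section 3]{FengGe2022}. It makes the convergence proof in Theorem 5(ii) of \cite{LuMa2020} unnecessary. The projective case is then obtained from the spherical one by the symmetrization in Theorem 2(iv) of \cite{LuMa2020}, which we check directly. The other Jacobi parameters covered by the auxiliary Theorem 5 of that paper are therefore not needed, and we do not treat them.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1}}

The substitutions $u=\cos\vartheta$ and $u=\cos(\vartheta/2)$ turn (ii) into (iii) and (iv), respectively, and (i) contains (v). Two implications remain.

\medskip
(ii) $\Longrightarrow$ (i). On each $\Md$ we have $1+\cos\rho(\x,\y)=\langle v(\x),v(\y)\rangle$ for a map $v$ into a Euclidean space. Take $v(\x)=(1,\x)$ on a sphere, and $v(\x)=\sqrt2\,\Pi_{\x}$ on a projective space, by (\ref{projector}). The left side of (\ref{pd}) is then
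\[
\sum_{n=0}^\infty\Big\|\sum_{i=1}^r\big(\bB_n^{1/2}\ba_i\big)\otimes v(\x_i)^{\otimes n}\Big\|^2\ge0.
\]

(v) $\Longrightarrow$ (iv). Put $\bF(u)=\bC(2\arccos|u|)$, an even continuous function on $[-1,1]$. Let $N=d+1$, with $d$ as in (v). For $\x,\y$ in the cube $\{-1,1\}^N$, the value of $\bC$ at the projective distance between $\x/\sqrt N$ and $\y/\sqrt N$ is $\bF(\x'\y/N)$.

For $\z$ in the cube and $S\subseteq\{1,\dots,N\}$, write $\bar z=N^{-1}\sum_iz_i$ and $\z^S=\prod_{i\in S}z_i$. Define
\[
\bA_S=2^{-N}\sum_{\z}\z^S\,\bF(\bar z)=4^{-N}\sum_{\x,\y}\x^S\y^S\,\bF(\x'\y/N),
\]
where the second form comes from setting $z_i=x_iy_i$. Applying (\ref{pd}) with the vector $\x^S\ba$ at the point $\x/\sqrt N$ gives $\bA_S\succeq\0$. Replacing $\z$ by $-\z$ gives $\bA_S=\0$ when $|S|$ is odd.

Let $Z_1,\dots,Z_N$ be independent random signs with mean $u\in[0,1]$, and let $\bar Z$ be their average. The probability of the outcome $\z$ is $2^{-N}\prod_i(1+uz_i)=2^{-N}\sum_Su^{|S|}\z^S$. Hence
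\begin{equation}\label{key}
\rE\,\bF(\bar Z)=\sum_S\bA_Su^{|S|}=\sum_{n=0}^\infty\bD_{N,n}u^{2n},\qquad\text{where }\bD_{N,n}=\sum_{|S|=2n}\bA_S\succeq\0.
\end{equation}
At $u=1$ this says $\sum_n\bD_{N,n}=\bF(1)$, so the matrices $\bD_{N,n}$ are bounded uniformly in $N$ and $n$. By the diagonal argument, there is a sequence $N\to\infty$ along which $\bD_{N,n}\to\bD_n\succeq\0$ for every $n$.

Fix $u\in[0,1)$ and pass to the limit along this sequence. The left side of (\ref{key}) tends to $\bF(u)$ by the weak law of large numbers, and the right side is dominated by a geometric series. Therefore
\[
\bF(u)=\sum_{n=0}^\infty\bD_nu^{2n},\qquad0\le u<1.
\]
Letting $u\uparrow1$, monotone convergence gives $\sum_n\ba'\bD_n\ba=\ba'\bF(1)\ba$ for every $\ba\in\R^m$. As the matrices are symmetric, $\sum_n\bD_n$ converges to $\bF(1)$. Since $2\arccos u=\pi-2\arcsin u$, this is (iv) with $\bB_n=2^{-n}\bD_n$. \qed

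\subsection{Proof of Theorem \ref{thm2}}

For $\ba\in\R^m$, let $g(\vartheta)=\ba'\bC(\vartheta)\ba$. The function $g(\|\x\|)$ is continuous and positive definite on $\R^d$, and it vanishes for $\|\x\|\ge\pi$. By (A), the right side of (\ref{mvt}) is nonnegative for every $\xi\ge0$. Lemma \ref{lem1} therefore gives $\ba'\bH_n\ba\ge0$ for all $n$ and $\ba$, and Lemma \ref{lem2} shows that $\bC$ is a covariance on $\S^d$.

The function $\bC(2\vartheta)$ satisfies the same hypotheses, so $\bK(\x,\y)=\bC(2\arccos\x'\y)$ is a covariance matrix function on $\S^d$. If $\x,\y\in\S^d$ make an angle $\vartheta$, their projective distance is $\rho=\min(2\vartheta,2\pi-2\vartheta)$. Since $\bC$ vanishes on $[\pi,\infty)$,
\[
\bC(\rho)=\bC(2\vartheta)+\bC(2\pi-2\vartheta)=\frac12\sum_{\varepsilon,\delta=\pm1}\bK(\varepsilon\x,\delta\y).
\]
Thus the sum (\ref{pd}) on $\PR$ is half of the corresponding sum for $\bK$, taken with the vector $\ba_i$ at both $\x_i$ and $-\x_i$. It is therefore nonnegative. \qed

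\subsection{Proof of Lemma \ref{lem1}}

Write $d=2k+1$ and $T(\vartheta)=R_n(\cos\vartheta)\sin^{2k}\vartheta$. This is a polynomial in $\cos\vartheta$ of degree $n+2k$ with the parity of $n$. By (\ref{orth}), it is orthogonal on $[0,\pi]$ to $\cos l\vartheta$ for $0\le l<n$. Hence
\[
T(\vartheta)=\sum_{j=0}^kc_j\cos(\vartheta\sqrt{s_j}),\qquad s_j=(n+2j)^2,
\]
for some real $c_j$. Since $T(\vartheta)=\vartheta^{2k}+O(\vartheta^{2k+2})$, the sum $\sum_jc_js_j^l=(-1)^lT^{(2l)}(0)$ vanishes for $0\le l<k$ and equals $(-1)^k(2k)!$ for $l=k$. In other words, for every polynomial $p$ of degree at most $k$,
\begin{equation}\label{moments}
\sum_{j=0}^kc_j\,p(s_j)=(-1)^k\frac{(2k)!}{k!}\,p^{(k)},
\end{equation}
where $p^{(k)}$ is the constant $k$th derivative.

Let $h(s)=\int_0^\pi g(\vartheta)\cos(\vartheta\sqrt s)\,d\vartheta$, an entire function of $s$, and choose $p$ to interpolate $h$ at $s_0,\dots,s_k$. Rolle's theorem, applied $k$ times to $h-p$, gives $p^{(k)}=h^{(k)}(\xi^2)$ for some $\xi\in[n,n+2k]$. So, by (\ref{moments}),
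\begin{equation}\label{rolle}
\int_0^\pi g(\vartheta)T(\vartheta)\,d\vartheta=\sum_{j=0}^kc_j\,h(s_j)=(-1)^k\frac{(2k)!}{k!}\,h^{(k)}(\xi^2).
\end{equation}

Termwise differentiation of (\ref{Omega}) gives
\[
\frac{\partial}{\partial s}\Omega_\nu(\vartheta\sqrt s)=-\frac{\vartheta^2}{2\nu}\,\Omega_{\nu+2}(\vartheta\sqrt s).
\]
Use this for $\nu=1,3,\dots,2k-1$, starting from $\Omega_1=\cos$. The product of the numbers $2\nu$ is $(2k)!/k!$, so
\[
h^{(k)}(\xi^2)=(-1)^k\frac{k!}{(2k)!}\int_0^\pi g(\vartheta)\,\Omega_d(\xi\vartheta)\,\vartheta^{2k}d\vartheta.
\]
Substituting this into (\ref{rolle}) yields (\ref{mvt}). \qed

\subsection{Proof of Lemma \ref{lem2}}

The kernel is bounded, so the quadratic form
\[
Q(\bff)=\int_{\S^d}\int_{\S^d}\bff(\x)'\,\bC(\rho(\x,\y))\,\bff(\y)\,d\sigma(\x)\,d\sigma(\y)
\]
is continuous on $L^2(\S^d;\R^m)$. If $\bff=\sum_l\mathbf b_lY_l$ is a finite sum, with $\mathbf b_l\in\R^m$ and orthonormal harmonics $Y_l$ of degrees $n_l$, then (B), applied to each entry of $\bC$, gives
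\[
Q(\bff)=|\S^{d-1}|\sum_l\mathbf b_l'\bH_{n_l}\mathbf b_l\ge0.
\]
Such sums are dense, so $Q\ge0$ everywhere. Now take $\bff=\sum_i\ba_i\mathbf 1_{U_i}/\sigma(U_i)$, where $U_i$ is a cap centred at $\x_i$. As the caps shrink, $Q(\bff)$ tends to the left side of (\ref{pd}), because $\bC$ is continuous. \qed

\end{document}
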